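\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sw}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\on}{\operatorname}
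\newcommand{\Op}{\operatorname{Op}}
\numberwithin{equation}{section}

\begin{document}

\title{A direct computation of the monodromy group of an oper}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Etingof, Frenkel and Kazhdan,
due in part to Arinkin, on the monodromy of $G$-opers on a complex
curve of genus ${\rm g}>1$. It says that the monodromy of a generic
oper is Zariski dense, and that for $G$ simple of adjoint type the
Zariski closure of the monodromy of any oper is a connected simple
group containing a principal $PGL_2$, to which the oper reduces. We
deduce both statements from one formula: if the oper has canonical form
$d+(f+q(z))dz$, then this closure is the connected group whose Lie
algebra is generated by the principal $\sw_2$ and the values of $q$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

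\subsection{Overview}
Let $X$ be a compact connected Riemann surface of genus ${\rm g}>1$ and
$G$ a connected reductive group over $\C$. For a $G$-{\bf oper} $\chi$
on $X$, let $M_\chi\subset G$ be its {\bf algebraic monodromy group},
i.e., the Zariski closure of the image of $\pi_1(X)$. The paper
\cite{EFK} develops a largely conjectural framework for the analytic
Langlands correspondence. The main theorem proved there for general $G$
and $X$, and the only result of that paper which concerns us, is the
following description of $M_\chi$ (\cite{EFK}, Subsection 1.2, item 4,
and Subsection 3.7).\footnote{Our $G$ is the group denoted by $G^\vee$
in \cite{EFK}.}

\vskip .05in

{\bf A.} If $G$ is simple of adjoint type, then for every $\chi$ the
group $M_\chi$ is connected and simple of adjoint type, it contains a
principal $PGL_2$ subgroup of $G$, and $\chi$ is induced from an
$M_\chi$-oper (\cite{EFK}, Theorems 3.33 and 3.36).

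\vskip .05in

{\bf B.} For generic $\chi$ one has $M_\chi=G$ (\cite{EFK}, Theorem 3.30
and Corollary 3.32).

\vskip .05in

In \cite{EFK} these statements are proved by different methods. The
proof of A, whose main step is due to Arinkin, passes to a finite cover
of $X$ and places the monodromy in a reductive subgroup, using
irreducibility of opers and a theorem of Morozov. It then compares the
Harder--Narasimhan reductions of two principal bundles, applies the
Jacobson--Morozov theorem, and concludes by induction on $\dim G$, using
the classification of subgroups containing a principal $PGL_2$
(\cite{Dy,SS}). The proof of B rests on Wakabayashi's theorem
(\cite{Wa}, Theorem A) that opers and real local systems meet
transversally at the points coming from real $PGL_2$-opers. (For $SL_n$,
transversality at all real opers has since been proved in \cite{DW}.)

We use none of these tools, and instead compute $M_\chi$. By a theorem
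of Chevalley, $M_\chi$ is the stabilizer of a line in a representation
of $G$, and this line defines a flat line subbundle of the associated
bundle. The main step (Lemma \ref{key}) is that such a subbundle is
{\bf constant} in the trivialization in which the oper has its
Drinfeld--Sokolov canonical form. Its proof needs only the inequality
$\deg K_X>0$ and the representation theory of $\sw_2$.

The ingredients have the following sources. The canonical form is due to
Drinfeld and Sokolov \cite{DS}, and on a curve to Beilinson and Drinfeld
\cite{BD}. Comparison of degrees is the standard way to prove that opers
are irreducible (see e.g. \cite{EFK}, Remark 3.5), and inspection of the
lowest component in the principal grading is used in \cite{BD}, \S 1.3,
to show that opers have no non-central automorphisms. The principle that
constancy of semi-invariants determines the Lie algebra of a
differential Galois group, by way of Chevalley's theorem, is the
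criterion of Aparicio-Monforte, Compoint and Weil for a system to be in
Kolchin--Kovacic {\bf reduced form} (\cite{ACW}, Theorem 1). In that
language, our observation is that the canonical form of an oper on $X$
is always reduced. We also note that A has a counterpart for Hitchin
representations, due to Guichard and Sambarino (see \cite{Sa}).

\subsection{Summary of the main results}
In items 1--3 the group $G$ is semisimple of adjoint type.

1. We show that for an oper with canonical form $d+(f+q(z))dz$, the
group $M_\chi$ is connected, and its Lie algebra is generated by the
principal $\sw_2$ and the values of $q$ (Theorem \ref{main}). This is
more precise than the results of \cite{EFK}, since it says which
subgroup occurs for a given oper.

2. We deduce statement A (Corollary \ref{A}).

3. We deduce that the opers with $M_\chi=G$ form a dense Zariski open
set (Theorem \ref{B}).

4. We extend statement B to all reductive groups (Corollary \ref{red}).
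When the center has dimension at least $2$, the exceptional set is a
countable union of proper closed subsets, and it need not be closed
(Remark \ref{notopen}).

\subsection{Structure of the paper}
Section 2 contains two classical facts about the principal $\sw_2$ and
opers. We include their proofs, so that apart from the description of
opers for non-adjoint groups in Subsection \ref{redcase}, only textbook
material is assumed. The results listed above are proved in Section 3.

\section{Opers and the principal $\sw_2$}

\subsection{The principal grading}\label{grading}
Until Subsection \ref{redcase}, $G\ne 1$ is a connected semisimple group
of adjoint type. Fix a maximal torus and a Borel subgroup $T\subset
B\subset G$, with Lie algebras $\ft\subset\fb\subset\g$ and simple roots
$\alpha_i$. Fix a {\bf principal $\sw_2$-triple}
$$
e=\sum_i e_i,\qquad h\in\ft,\qquad f=\sum_i f_i,
$$
where $\alpha_i(h)=2$ and $e_i,f_i$ are nonzero root vectors of weights
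$\alpha_i,-\alpha_i$. Let $\fs$ be its span and $S\cong PGL_2$ the
corresponding subgroup of $G$. Let $\rho:\Gm\to T\cap S$ be the
cocharacter with $\alpha_i(\rho(a))=a$ for all $i$.

Every finite dimensional representation of $G$ is graded,
$V=\bigoplus_{j\in\Z}V_j$, where $\rho(a)$ acts on $V_j$ by $a^j$ and $h$
acts by $2j$. The operators $e,f$ have degrees $1,-1$, and $\g_0=\ft$,
$\g_{\ge0}=\fb$. The following properties are clear from the
decomposition of $V$ into irreducible $\fs$-modules, all of which have
even highest weight.

\vskip .05in

(a) The operator $ef$ is injective on $V_j$ for $j>0$.

(b) A vector of $V_0$ killed by $f$ is killed by $\fs$.

(c) $V=\on{Ker}e\oplus\on{Im}f$.

(d) Every nonzero $\fs$-submodule of $V$ contains a nonzero vector of
$V_0$.

\vskip .05in

No nonzero element of $\ft$ commutes with $e$, so the centralizer of $e$
lies in positive degrees: $\g^e=\bigoplus_{j>0}\g^e_j$.

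\subsection{Subalgebras containing the principal $\sw_2$}
The next lemma goes back to Dynkin \cite{Dy}. Its proof does not require
a classification.

\begin{lemma}\label{simple}
Any Lie subalgebra $\fm\subset\g$ containing $\fs$ is semisimple. If
$\g$ is simple, then so is $\fm$.
\end{lemma}

\begin{proof}
Let $\fa\ne0$ be an ideal of $\fm$. By (d), it contains a nonzero
$t\in\ft$. Then $[t,e]\in\fa$ and
$$
[t,[t,e]]=\sum_i\alpha_i(t)^2e_i\ne0.
$$
So $\fa$ is not abelian and does not commute with $e$. In particular,
$\fm$ is semisimple.

Suppose that $\fm=\fa'\oplus\fa''$ is a sum of two nonzero ideals, and
accordingly write $e=e'+e''$, $h=h'+h''$. Neither ideal commutes with
$e$, so $e',e''\ne0$. Since $[h,h']=0$, we have $h'\in\ft$, so each $e_i$
is an eigenvector of $\on{ad}h'$. As $[h',e']=2e'$ and $[h',e'']=0$, it
follows that $e'=\sum_{i\in I}e_i$ and $e''=\sum_{j\notin I}e_j$ for a
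nonempty proper set $I$ of vertices of the Dynkin diagram. The terms
$[e_i,e_j]$ of the sum $[e',e'']=0$ have distinct weights, so they all
vanish. Thus no edge joins $I$ to its complement, and $\g$ is not
simple.
\end{proof}

\subsection{The canonical form of an oper}
All bundles and connections below are holomorphic.

\begin{definition}[\cite{BD}, \S 1.2]
A $G$-{\bf oper} on $X$ is a $G$-bundle $\mcE$ with a $B$-reduction
$\mcE_B$ and a connection $\nabla$ which in local trivializations of
$\mcE_B$ has the form
$$
\nabla=d+\Big(\sum_i\varphi_i(z)f_i+b(z)\Big)dz,
$$
where $b(z)\in\fb$ and the functions $\varphi_i$ have no zeros.
\end{definition}

Let $\Op_G(X)$ be the space of isomorphism classes of $G$-opers. Fix an
atlas on $X$ whose charts are discs and whose coordinate changes are
fractional linear (for instance, one coming from uniformization). A
{\bf chart} will always mean a chart of this atlas.

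\begin{proposition}[\cite{DS}; \cite{BD}, \S 3]\label{canon}
(i) For any oper, $\mcE_B$ has a unique trivialization on each chart in
which
\begin{equation}\label{form}
\nabla=d+(f+q(z))dz,\qquad q(z)=\sum_{j>0}q_j(z),\quad q_j(z)\in\g^e_j.
\end{equation}

(ii) The transition function from the chart $z$ to the chart $w$ is
\begin{equation}\label{trans}
\exp(ce)\rho(a),\qquad a=\frac{dz}{dw},\quad c=\frac{1}{2a}\frac{da}{dw}.
\end{equation}

(iii) The differentials $q_j(z)dz^{j+1}$ are globally defined, and they
identify $\Op_G(X)$ with the affine space
$$
{\bf Hitch}:=\bigoplus_{j>0}\g^e_j\otimes H^0(X,K_X^{j+1}).
$$
\end{proposition}

\begin{proof}
Since $G$ is adjoint, a unique $T$-valued gauge transformation makes all
$\varphi_i$ equal to $1$. Next, for $j\ge0$ the gauge transformation
$\exp u(z)$ with $u(z)\in\g_{j+1}$ adds $[u,f]$ to the degree $j$ part of
the connection and does not change the parts of lower degree. By (a) and
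(c), exactly one $u$ moves the degree $j$ part into $\g^e_j$. Doing this
for $j=0,1,\ldots$ gives (i).

The gauge transformation $\rho(a)$ takes \eqref{form} to
$d+(f-ch+\sum_j a^{j+1}q_j)dw$, and $\exp(ce)$ takes this to
$$
d+\Big(f+\sum_j a^{j+1}q_j+\Big(c^2-\frac{dc}{dw}\Big)e\Big)dw.
$$
So (ii) follows from the uniqueness in (i). The function $dc/dw-c^2$ is
half the Schwarzian derivative of $z(w)$, which is zero. Hence $q_j$
transforms as a $(j+1)$-differential. Conversely, for any element of
${\bf Hitch}$ the functions \eqref{trans} glue the connections
\eqref{form} into an oper; the cocycle condition again follows from the
uniqueness in (i).
\end{proof}

From now on we always use these trivializations.

\section{Monodromy of opers}

\subsection{Flat line subbundles}
Let $\chi$ be a $G$-oper with canonical form \eqref{form}, $V$ a finite
dimensional representation of $G$, and $(\mcV,\nabla)$ the associated
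flat vector bundle.

\begin{lemma}\label{key}
Let $\mcL\subset\mcV$ be a line subbundle preserved by $\nabla$. Then on
each chart $\mcL$ is spanned by a constant vector $v\in V$, which is
killed by $\fs$ and by all the values $q(z)$.
\end{lemma}

\begin{proof}
The $B$-invariant subspaces $V_{\ge j}$ define subbundles $\mcV_{\ge j}$
of $\mcV$, and by \eqref{trans},
$$
\mcV_{\ge j}/\mcV_{\ge j+1}\cong V_j\otimes K_X^j.
$$
Since $\mcL$ carries a flat connection, it has degree $0$. As
$\deg K_X>0$, there are no nonzero maps $\mcL\to K_X^j$ for $j<0$.
Therefore $\mcL\subset\mcV_{\ge0}$.

So a nonzero horizontal section of $\mcL$ on a chart has the form
$s=v+u$, where $v(z)\in V_0$ and $u(z)\in V_{>0}$. The degree $-1$ part
of the equation $s'+fs+qs=0$ is $fv=0$. By (b), $v(z)$ is killed by $\fs$
for all $z$. Now write the equation as
\begin{equation}\label{split}
u'+fu+qu=-(v'+qv).
\end{equation}
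The right hand side is killed by $e$, because $ev=0$ and $[e,q]=0$.
Suppose that $u\ne0$, and let $u_k$, $k>0$, be its lowest homogeneous
component that is not identically zero. Applying $e$ to \eqref{split}
and taking the degree $k$ part, we get $efu_k=0$, which contradicts (a).

Thus $u=0$ and $v'+qv=0$. Since $v'\in V_0$ and $qv\in V_{>0}$, we
conclude that $v'=0$ and $qv=0$.
\end{proof}

\subsection{The monodromy group of an arbitrary oper}
Choose a chart and a base point $x_0$ in it. The canonical
trivialization at $x_0$ realizes $M_\chi$ as a subgroup of $G$.

Let $\fm_\chi\subset\g$ be the Lie subalgebra generated by $\fs$ and the
values of $q$ on this chart. It contains $h$, so it is graded, and hence
it is also generated by $\fs$ and the values of the $q_j$. It does not
depend on the chart. Indeed, if a linear function on $\g^e_j$ kills the
differential $q_jdz^{j+1}$ on one chart, then by analytic continuation
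it does so on all of $X$.

We will use two theorems of Chevalley on a complex linear algebraic
group $G$. First, a subalgebra $\fm\subset\g$ with $\fm=[\fm,\fm]$ is the
Lie algebra of a closed connected subgroup (\cite{Bo}, Corollary 7.9).
Second, every closed subgroup of $G$ is the stabilizer of a line in a
finite dimensional representation of $G$ (\cite{Bo}, Theorem 5.1).

\begin{theorem}\label{main}
For every $G$-oper $\chi$ on $X$, the group $M_\chi$ is connected and
has Lie algebra $\fm_\chi$.
\end{theorem}

\begin{proof}
By Lemma \ref{simple}, $\fm_\chi$ is semisimple, so it is the Lie algebra
of a closed connected subgroup $H\subset G$. The connection forms
\eqref{form} take values in $\fm_\chi$, and the transition functions
\eqref{trans} take values in $S\subset H$. Hence $M_\chi\subset H$.

Conversely, write $M_\chi$ as the stabilizer of a line $\ell$ in a
representation $V$ of $G$. Since $\ell$ is invariant under the monodromy,
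it is the fiber at $x_0$ of a line subbundle of $\mcV$ preserved by
$\nabla$. By Lemma \ref{key}, $\ell$ is killed by $\fm_\chi$. Hence
$H\subset M_\chi$.
\end{proof}

We can now prove statement A.

\begin{corollary}\label{A}
(i) $M_\chi$ is a connected semisimple group of adjoint type which
contains the principal subgroup $S\cong PGL_2$. If $G$ is simple, then
so is $M_\chi$.

(ii) $T\cap M_\chi$ is a maximal torus of $M_\chi$, and $\chi$ is induced
from an $M_\chi$-oper.
\end{corollary}

\begin{proof}
Write $M=M_\chi$ and $\fm=\fm_\chi$. The centralizer of the torus
$\rho(\Gm)$ in $G$ is connected and has Lie algebra $\g_0=\ft$, so it
equals $T$. A central element of $M$ therefore lies in $T$. It also
fixes $e$, so it is killed by all simple roots, and thus equals $1$. The
rest of (i) is Theorem \ref{main} and Lemma \ref{simple}.

A maximal torus of $M$ containing $\rho(\Gm)$ lies in $T$ and is its own
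centralizer in $M$, so it equals $T\cap M$. Thus $h$ is regular in $\fm$,
and $\fm_{\ge0}$ is the Lie algebra of a Borel subgroup $B_M\subset B$ of
$M$. The triple $e,h,f$ is principal in $\fm$, since
$\dim\fm^e=\dim\fm_0=\on{rank}M$. Finally, the functions \eqref{trans}
take values in $B_M$, and $q(z)\in\fm_{\ge0}$. So the same formulas
\eqref{form}, \eqref{trans} define an $M$-oper, and it induces $\chi$.
\end{proof}

\begin{example}
Let $G=PGL_3$. An oper is given by a quadratic differential $q_1$ and a
cubic differential $q_2$, and $\g$ is the sum of $\fs$ and an irreducible
$\fs$-module generated by $\g^e_2$. So $M_\chi=S$ if $q_2=0$, and
$M_\chi=PGL_3$ otherwise.
\end{example}

\subsection{The monodromy group of a generic oper}
Theorem \ref{main} turns statement B into a question about generators of
$\g$.

\begin{theorem}\label{B}
The opers $\chi$ with $M_\chi=G$ form a dense Zariski open subset of
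$\Op_G(X)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $M_\chi=G$ iff some iterated brackets of $e,f$ and
finitely many values $q(z_1),\ldots,q(z_N)$ form a basis of $\g$. For
each choice of points and brackets, the corresponding determinant is a
polynomial on ${\bf Hitch}$. So our set is Zariski open, and it remains
to show that it is nonempty.

Choose $t\in\ft$ such that the numbers $\alpha_i(t)$ are linearly
independent over $\Q$. Then $\exp(\C t)$ is Zariski dense in $T$. Also
$t$ is regular, so it is conjugate to $f+t$. The procedure in the proof
of Proposition \ref{canon}(i), applied to $d+(f+t)dz$, involves only
constant gauge transformations. Hence $t$ is conjugate to $f+y$ for some
$y=\sum_jy_j\in\g^e$.\footnote{This is a special case of Kostant's slice
theorem \cite{Ko}.}

Take a holomorphic $1$-form $\eta$ on $X$ which equals $dz$ at some point
$z_1$ of our chart, and let $\chi$ be the oper with
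$q_jdz^{j+1}=y_j\eta^{j+1}$. Then $f+y=f+q(z_1)\in\fm_\chi$, so $M_\chi$
contains a maximal torus of $G$. By Corollary \ref{A}(ii), it contains
$T$. Therefore $\fm_\chi$ contains the weight components $e_i,f_i$ of $e$
and $f$, and these generate $\g$.
\end{proof}

\subsection{The reductive case}\label{redcase}
Now let $G$ be any connected reductive group, $Z$ its center,
$G_{\rm ad}=G/Z$, and $A=G/[G,G]$. As in \cite{EFK}, Definition 3.1, we
include in the data of a $G$-oper a reduction of $\mcE_B$ to
$B\cap[G,G]$. So a $G$-oper $\chi$ induces a $G_{\rm ad}$-oper
$\chi_{\rm ad}$ and a connection $d+\omega$ on the trivial $A$-bundle. By
\cite{BD}, \S 1.4 (see also \cite{EFK}, Subsection 3.1), $\Op_G(X)$ is a
nonempty finite disjoint union of affine spaces, each of which is
identified by $\chi\mapsto(\chi_{\rm ad},\omega)$ with
$$
\Op_{G_{\rm ad}}(X)\times\big(\on{Lie}A\otimes H^0(X,K_X)\big).
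$$
We use the same letter for a character of $A$ and its differential.

\begin{corollary}\label{red}
(i) $M_\chi=G$ iff $M_{\chi_{\rm ad}}=G_{\rm ad}$ and
$\lambda(\omega)\ne0$ for every nontrivial character $\lambda$ of $A$.

(ii) In each component of $\Op_G(X)$, this holds outside a countable
union of proper Zariski closed subsets, hence on a dense set. If
$\dim Z\le1$, then this set is Zariski open.

(iii) On the dense Zariski open set where $M_{\chi_{\rm ad}}=G_{\rm ad}$,
the flat bundle associated with any irreducible representation of $G$ is
irreducible.
\end{corollary}

\begin{proof}
If $M_{\chi_{\rm ad}}=G_{\rm ad}$, then $M_\chi Z=G$, so $M_\chi$
contains $[G,G]$. Together with Theorem \ref{B}, this gives (iii). It
also shows that $M_\chi=G$ iff $M_\chi$ maps onto both $G_{\rm ad}$ and
$A$. The image of $M_\chi$ in $A$ is proper iff it is killed by a
character $\lambda\ne1$, i.e., iff the function $\exp\int\lambda(\omega)$
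is single-valued on $X$. Since $X$ is compact, this happens iff
$\lambda(\omega)=0$. This proves (i).

Part (ii) follows from (i) and Theorem \ref{B}. Indeed, each equation
$\lambda(\omega)=0$ defines a proper subspace, and for $\dim A\le1$ there
is at most one such subspace.
\end{proof}

\begin{remark}\label{notopen}
In \cite{EFK}, Corollary 3.32(1), openness is stated with no restriction
on $Z$, but a restriction is needed. Let $G=\Gm^2$, and let $\eta\ne0$ be
a holomorphic $1$-form. By Corollary \ref{red}(i), the oper
$d+(\eta,r\eta)$, $r\in\C$, has Zariski dense monodromy iff $r\notin\Q$.
This is not an open condition.
\end{remark}

\begin{thebibliography}{ACW}

\bibitem[ACW]{ACW} A. Aparicio-Monforte, E. Compoint and J.-A. Weil,
{\em A characterization of reduced forms of linear differential
systems}, J. Pure Appl. Algebra {\bf 217} (2013), 1504--1516,
arXiv:1206.6661.

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, {\em Opers},
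arXiv:math/0501398.

\bibitem[Bo]{Bo} A. Borel, {\em Linear algebraic groups}, 2nd ed.,
Graduate Texts in Mathematics {\bf 126}, Springer, 1991.

\bibitem[DW]{DW} P. Dimakis and R. Wentworth, {\em Discreteness of real
${\rm SL}_n$-opers}, arXiv:2610.07453.

\bibitem[DS]{DS} V. Drinfeld and V. Sokolov, {\em Lie algebras and
equations of Korteweg--de Vries type}, J. Soviet Math. {\bf 30} (1985),
1975--2036.

\bibitem[Dy]{Dy} E. Dynkin, {\em Semisimple subalgebras of semisimple
Lie algebras}, Mat. Sbornik {\bf 30} (1952), 349--462.

\bibitem[EFK]{EFK} P. Etingof, E. Frenkel and D. Kazhdan, {\em A general
framework for the analytic Langlands correspondence}, arXiv:2311.03743.

\bibitem[Ko]{Ko} B. Kostant, {\em Lie group representations on
polynomial rings}, Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[Sa]{Sa} A. Sambarino, {\em Infinitesimal Zariski closures of
positive representations}, arXiv:2012.10276.

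\bibitem[SS]{SS} J. Saxl and G. Seitz, {\em Subgroups of algebraic
groups containing regular unipotent elements}, J. London Math. Soc.
{\bf 55} (1997), 370--386.

\bibitem[Wa]{Wa} Y. Wakabayashi, {\em Opers with real monodromy and
Eichler--Shimura isomorphism}, arXiv:2309.12203.

\end{thebibliography}

\end{document}
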